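# The optimal diameter of honest confidence sets in shape restricted regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how small an honest confidence set can be in isotonic and convex regression. At level $1-\alpha$, for a sequence with $k$ constant or affine pieces, the optimal squared diameter in the empirical norm is
$$\frac{\sigma^2}{n}\Big(k\log\log\frac{16n}{k}+\sqrt{k\log\frac{en}{k}\,\log\frac1\alpha}+\log\frac1\alpha\Big).$$
One confidence set attains this rate for all $k$ at once. In unimodal regression the optimal rate has the additional term $\sigma^2\log(n)/n$.

For an arbitrary nondecreasing or convex sequence, we describe the cost of honesty by an explicit count of dyadic intervals. We also show that, over any convex polyhedron, the dimension of the face containing the least squares estimator gives an honest radius with no logarithmic factor.

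## 1. Introduction

Let $n\ge3$ and let $K\subset\mathbb R^n$ be a known closed set. We observe
$$y=\mu+\sigma\xi,\qquad \xi\sim\mathcal N(0,I_n),$$
where $\mu\in K$ is unknown and $\sigma$ is known. The law of $y$ is $\mathbb P_\mu$. We write $|\cdot|_2$ for the Euclidean norm, $|E|$ for the cardinality of a set, and $P_V$ for the orthogonal projector onto a subspace $V$. Intervals of indices are sets of integers. The notation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

We take $\sigma=1$ and measure diameters in $|\cdot|_2$. For general $\sigma$ and the empirical norm, squared diameters are multiplied by $\sigma^2/n$. Throughout, $\alpha\in(0,1/4]$ and $t=\log(1/\alpha)$. For $1\le k\le n$, set
$$h(k)=k\log\log\frac{16n}{k},\qquad D(k)=k\log\frac{en}k,\qquad \psi(k)=h(k)+\sqrt{tD(k)}+t .$$
These functions are increasing in $k$.

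The least squares estimator over nondecreasing or convex sequences has risk $\lesssim D(k)$ when $\mu$ has $k$ pieces [3, 10]. Bellec [4] showed that confidence sets can adapt to $k$ while covering every point of the cone. His bounds on the expected squared diameter are $k\log^2(en/k)+\log(n/\alpha)$ for nondecreasing sequences and $D(k)\log(n/\alpha)$ for convex sequences, with a similar result for unimodal ones. We know of no later improvement. We address three questions.

- What is the smallest possible diameter, as a function of $n$, $k$ and $\alpha$?
- What does honesty cost at a sequence that has many pieces?
- Can the radius be controlled adaptively over other polyhedra? This is left open in the concluding section of [4].

The answer to the first question is $\psi(k)$ for the two cones and $\psi(k)+\log n$ for unimodal sequences. For the second, we show that any estimator yields an honest set at an explicit additive cost $T(\mu)$, and we give a matching local lower bound. For the third, the answer is yes for every convex polyhedron.

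Both main terms of $\psi$ have antecedents. For $k\ge2$, the minimax rate of estimation is $h(k)$. This is due to Gao, Han and Zhang [12] for nondecreasing sequences and to Shen, Han and Han [19] for convex ones. Wei, Wainwright and Guntuboyina [21] found the squared radius $\sqrt{\log n}$ for testing constant against nondecreasing sequences, and an upper bound $\sqrt{D(k)}$ at a null with $k$ pieces.

That estimation and testing both limit the size of an honest set is explained by Robins and van der Vaart [18]; see also [2]. We follow [18] in estimating the loss of a preliminary estimator on an independent sample. The main new ingredient is a dyadic description of the cones near an arbitrary point, which gives both the upper and the lower bounds. Confidence bands and pointwise intervals under shape constraints are studied in [9, 11].

Sections 2 and 3 contain definitions and tools. Section 4 treats nondecreasing and convex sequences, and Section 5 treats unimodal sequences. Sections 6 and 7 answer the second and third questions. Technical lemmas are proved in the appendices.

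## 2. Honest and adaptive confidence sets

Consider nested models $K(1)\subset\dots\subset K(n)=K$.

**Definition 2.1.** A set $\hat C=\hat C(y)$ is *honest* if $\mathbb P_\mu(\mu\in\hat C)\ge1-\alpha$ for all $\mu\in K$. The optimal squared diameter on $K(k)$ is
$$R^*(k)=\inf_{\hat C\text{ honest}}\ \sup_{\mu\in K(k)}\mathbb E_\mu\operatorname{diam}(\hat C)^2 .$$
An honest set is *adaptive* if $\sup_{\mu\in K(k)}\mathbb E_\mu\operatorname{diam}(\hat C)^2\lesssim R^*(k)$ for all $k$.

Unlike the definition in [4], this one allows no logarithmic factors.

Our constructions use an auxiliary vector $z\sim\mathcal N(0,I_n)$ independent of $y$. The vectors
$$y'=y+z,\qquad y''=y-z$$
are independent with law $\mathcal N(\mu,2I_n)$. The randomization is then removed by a majority vote, a device studied in [13].

**Lemma 2.2.** *Let $\mathcal B(y,z)$ be a ball that contains $\mu$ with probability at least $1-\alpha/3$, for every $\mu\in K$. Then*
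$$\hat C(y)=\{u\in K:\ \mathbb P(u\in\mathcal B\mid y)\ge2/3\}$$
*is honest, and $\mathbb P_\mu(\operatorname{diam}\hat C>s)\le3\,\mathbb P_\mu(\operatorname{diam}\mathcal B>s)$ for all $s\ge0$.*

*Proof.* If $\mu\notin\hat C$, then $\mathbb P(\mu\notin\mathcal B\mid y)>1/3$, so Markov's inequality gives honesty. Any two points of $\hat C$ lie together in $\mathcal B$ with conditional probability at least $1/3$. Hence $\mathbf 1\{\operatorname{diam}\hat C>s\}\le3\,\mathbb P(\operatorname{diam}\mathcal B>s\mid y)$. ∎

For lower bounds we use the following standard consequence of the data processing inequality. For any event $F$,
$$\mathrm{KL}(P\|Q)\ge P(F)\log\frac1{Q(F)}-\log2 .\tag{2.1}$$
For a prior $\pi$, write $\mathbb P_\pi=\int\mathbb P_\theta\,d\pi(\theta)$.

**Lemma 2.3.** *Let $\nu\in K$ and let $\pi$ be supported on $\{\theta\in K:|\theta-\nu|_2\ge\delta\}$. If $\mathrm{KL}(\mathbb P_\nu\|\mathbb P_\pi)\le t/8$, then every honest set satisfies $\mathbb P_\nu(\operatorname{diam}\hat C\ge\delta)\ge1/8$.*

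*Proof.* On $F=\{\nu\in\hat C,\ \operatorname{diam}\hat C<\delta\}$, the set $\hat C$ misses the support of $\pi$. Thus $\mathbb P_\pi(F)\le\alpha$. Since $t\ge\log4$, (2.1) gives $\mathbb P_\nu(F)\le5/8$. Therefore $\mathbb P_\nu(\operatorname{diam}\hat C\ge\delta)\ge1-\alpha-5/8\ge1/8$. ∎

## 3. Preliminaries

### 3.1. The models

Let $\Delta^1u(j)=u_{j+1}-u_j$ for $1\le j<n$, and $\Delta^2u(j)=u_{j+1}-2u_j+u_{j-1}$ for $1<j<n$. The cones of nondecreasing and convex sequences are
$$K_r=\{u\in\mathbb R^n:\Delta^ru\ge0\},\qquad r=1,2 .$$
The set $\mathcal U$ of unimodal sequences consists of all $u$ with $u_1\ge\dots\ge u_p\le\dots\le u_n$ for some $p$, called a mode. For $\mathcal U$ we take $r=1$.

A *knot* of $u$ is an index $j$ with $\Delta^ru(j)\ne0$. The number of pieces $k(u)$ is one plus the number of knots. The models are $K(k)=\{u\in K:k(u)\le k\}$.

### 3.2. Dyadic intervals

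Let $S=\lceil\log_2n\rceil$. A dyadic interval is a set $I=(a,a+\ell]$, where $\ell\le2^S$ is a power of two and $a\in\ell\mathbb Z$. Its parent and children are the dyadic intervals of lengths $2\ell$ and $\ell/2$ that meet it. Put $3I=(a-\ell,a+2\ell]$ and $5I=(a-2\ell,a+3\ell]$.

For $X\subset[1,n]$, let $\mathcal T(X)$ be the family of dyadic intervals that meet $X\cup\{1,n\}$. If $|X|\le k\le n$, at most $\min(k+2,2^S/\ell)$ of them have length $\ell$. Hence
$$|\mathcal T(X)|\lesssim D(k).\tag{3.1}$$

For $u\in K_r$, let $m_u(I)$ be the sum of $\Delta^ru(j)$ over the indices $j\in I$ where it is defined. For $\lambda\ge0$, set
$$\mathcal T_\lambda(u)=\mathcal T(\emptyset)\cup\{I:\ |I|^{r-1/2}m_u(I)>\lambda\},\qquad N_\lambda(u)=|\mathcal T_\lambda(u)| .$$
This is an adaptive subdivision in the manner of Birman and Solomjak [7]. The members of $\mathcal T_\lambda(u)$ are called *heavy*. The parent of a heavy interval is heavy.

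We have $\mathcal T_0(u)=\mathcal T(X)$, where $X$ is the set of knots of $u$. We take this as the definition of $\mathcal T_0(u)$ and $N_0(u)$ for $u\in\mathcal U$. In all cases $N_0(u)\lesssim D(k(u))$.

To a family $\mathcal T\supset\mathcal T(\emptyset)$ of dyadic intervals we attach a subspace and a partition.

The subspace $V(\mathcal T)$ is spanned by the indicators of the dyadic intervals $J\subset[1,n]$ such that $J\subset5I$ and $|J|=|I|/2$ for some $I\in\mathcal T$. Thus $\dim V(\mathcal T)\le10|\mathcal T|$ and $V(\mathcal T\cup\mathcal T')=V(\mathcal T)+V(\mathcal T')$.

Call a dyadic interval $B\subset[1,n]$ *free* if $|B|=1$, or if none of the three dyadic thirds of $3B$ belongs to $\mathcal T$. The maximal free intervals are the *blocks* of $\mathcal T$. They partition $[1,n]$, and a block with $|B|\ge2$ satisfies $3B\subset[2,n-1]$.

The parent of a block $B$ is not free. If this parent is not contained in $[1,n]$, it contains $n$ and belongs to $\mathcal T$. So in all cases it lies in $3I$ for some $I\in\mathcal T$ of length $2|B|$. Consequently there are at most $6|\mathcal T|$ blocks. Moreover $V(\mathcal T)$ contains the indicator of each block and, when $|B|\ge2$, the indicators of the three thirds of $3B$.

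We use the discrete Hardy–Littlewood inequality $|\mathcal Mf|_2\lesssim|f|_2$. Here $f$ is extended by zero to $\mathbb Z$, and $\mathcal Mf(i)$ is the largest average of $|f|$ over an interval containing $i$.

**Lemma 3.1.** *Assume one of the following.*

*(a) $\theta,\nu\in K_r$, $\lambda\ge0$ and $\mathcal T=\mathcal T_\lambda(\nu)$.*

*(b) $\theta,\nu\in\mathcal U$, $\lambda=0$ and $\mathcal T=\mathcal T_0(\nu)\cup\mathcal T(\{p\})$, where $p$ is a mode of $\theta$.*

*Then, for an absolute constant $C_0$, the vector $v=\theta-\nu$ satisfies*
$$|v|_2^2\le\sum_{B\text{ block}}|B|\max_{i\in B}v_i^2\le C_0\big(|P_{V(\mathcal T)}v|_2^2+\lambda^2|\mathcal T|\big).$$

*Proof.* The first inequality is clear. Let $w=P_{V(\mathcal T)}v$. On a singleton block, $v_i=w_i$.

Now let $B$ be a block of length $\ell\ge2$. Let $q$ be the polynomial of degree less than $r$ that agrees with $\nu$ at the first $r$ points of $3B$, and put $f=\theta-q$. In case (a), the thirds of $3B$ are not heavy, so on $3B$
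$$|v-f|=|\nu-q|\le(3\ell)^{r-1}m_\nu(3B)\le9\lambda\ell^{-1/2}.$$
In case (b), $v=f$ on $3B$ and $p\notin3B$. In both cases $f$ is monotone or convex on $3B$.

Let $b$ be the largest absolute value of the averages of $f$ over the three thirds. Each outer third contains a point where $f\le b$ and a point where $f\ge-b$. If $f$ is monotone, it follows that $|f|\le b$ on $B$.

If $f$ is convex, then $b-f$ is nonnegative and concave on $B$, with average at most $2b$. A nonnegative concave sequence of length $\ell\ge2$ has sum at least $(\ell-1)/2\ge\ell/4$ times its maximum. Hence $b-f\le8b$, and $|f|\le7b$ on $B$.

The vectors $v$ and $w$ have the same averages over the thirds. So $b\le3\mathcal Mw(i)+9\lambda\ell^{-1/2}$ for every $i\in B$, and therefore
$$|B|\max_Bv^2\lesssim\sum_{i\in B}\mathcal Mw(i)^2+\lambda^2 .$$
Sum over the blocks and apply the Hardy–Littlewood inequality. ∎

### 3.3. Gaussian inequalities

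Let $X$ be chi-square with $d$ degrees of freedom and noncentrality $W$. By [6, Lemma 8.1], each of the inequalities
$$X-d\ge W-2\sqrt{(d+2W)x},\qquad X-d\le W+2\sqrt{(d+2W)x}+2x$$
holds with probability at least $1-e^{-x}$. Note that $2\sqrt{(d+2W)x}\le2\sqrt{dx}+W/2+4x$.

For a subspace $V$ of dimension $d$ and $\nu\in\mathbb R^n$, define
$$U(V,\nu,x)=2\big(|P_V(y''-\nu)|_2^2-2d\big)_++8\sqrt{dx}+16x .$$
Apply the two inequalities to $X=|P_V(y''-\nu)|_2^2/2$. For fixed $V$ and $\nu$, we obtain
$$|P_V(\mu-\nu)|_2^2\le U(V,\nu,x)\quad\text{with probability at least }1-e^{-x},\tag{3.2}$$
$$U(V,\nu,x)\lesssim|\mu-\nu|_2^2+\sqrt{d(x+x')}+x+x'\quad\text{with probability at least }1-e^{-x'}.\tag{3.3}$$

The next lemma, proved in Appendix A, is the source of the iterated logarithm. It gives a short common proof, with exponential tails, of estimation bounds of the kind found in [12, 19]. Set $\omega=0$ for $K=K_r$ and $\omega=\log n$ for $K=\mathcal U$.

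**Lemma 3.2.** *Let $K\in\{K_1,K_2,\mathcal U\}$, $\nu\in K$ and $x>0$. With probability at least $1-e^{-x}$, every $\theta\in K$ satisfies*
$$\langle\xi,\theta-\nu\rangle^2\lesssim|\theta-\nu|_2^2\,\big(h(k(\theta))+h(k(\nu))+\omega+x\big).$$

The last lemma, proved in Appendix B, turns heavy intervals into alternatives that are hard to detect.

**Lemma 3.3.** *There are absolute constants $c_0>0$ and $C_1\ge1$ with the following property. Let $\mu\in K_r$ and $0<\lambda\le1$, and let $G,g$ be positive integers with $Gg\le N_\lambda(\mu)/6$. Then there is a finitely supported prior $\pi$ on $K_r$, with mean $\bar\mu\in K_r$, such that*
$$|\theta-\mu|_2^2\ge c_0^2\lambda^2G\ \text{ on the support of }\pi,\qquad|\bar\mu-\mu|_2^2\le\lambda^2G/g,$$
$$\mathrm{KL}(\mathbb P_\mu\|\mathbb P_\pi)\le C_1G/g,\qquad\mathrm{KL}(\mathbb P_{\bar\mu}\|\mathbb P_\pi)\le C_1G\lambda^4 .$$

## 4. Adaptive confidence sets for nondecreasing and convex sequences

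In this section $K=K_r$. For $\nu\in K$ and $\lambda\ge0$, define the statistic
$$\hat r(\nu,\lambda)=C_0\Big(U\big(V(\mathcal T_\lambda(\nu)),\nu,\log(3/\alpha)\big)+\lambda^2N_\lambda(\nu)\Big).$$

**Theorem 4.1.** *Let $\tilde\mu\in K$ and $\tilde\lambda\ge0$ be measurable functions of $y'$, and let $\tilde N=N_{\tilde\lambda}(\tilde\mu)$. For every $\mu\in K$, the inequality $|\tilde\mu-\mu|_2^2\le\hat r(\tilde\mu,\tilde\lambda)$ holds with probability at least $1-\alpha/3$. Moreover,*
$$\mathbb E_\mu[\hat r(\tilde\mu,\tilde\lambda)\mid y']\lesssim|\tilde\mu-\mu|_2^2+\tilde\lambda^2\tilde N+\sqrt{t\tilde N}+t .\tag{4.1}$$

*Proof.* Condition on $y'$. The first claim follows from Lemma 3.1(a) with $\theta=\mu$ and from (3.2). The second follows by integrating (3.3), since the subspace has dimension at most $10\tilde N$. ∎

The least squares estimator is not a suitable center, because its worst-case risk over $K_1(k)$ is of order $D(k)$ [12]. As in [12], we penalize the number of pieces. Let
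$$\hat\mu\in\operatorname*{argmin}_{\theta\in K}\big\{|y'-\theta|_2^2+A\,\psi(k(\theta))\big\},\qquad\hat k=k(\hat\mu),\tag{4.2}$$
where $A$ is a sufficiently large absolute constant and ties are broken measurably.

Let $\hat C$ be the set that Lemma 2.2 produces from the ball with center $\hat\mu$ and squared radius $\hat r(\hat\mu,0)$. It is a function of $y$ alone, and it is honest by Theorem 4.1.

**Theorem 4.2.** *For $\mu\in K$, let $R(\mu)=\min_{\nu\in K}\{|\nu-\mu|_2^2+\psi(k(\nu))\}$. Then*
$$\mathbb E_\mu\operatorname{diam}(\hat C)^2\lesssim R(\mu),$$
*and $\operatorname{diam}(\hat C)^2\lesssim R(\mu)$ with probability at least $1-\alpha^2$.*

*Proof.* Let $\nu$ attain the minimum, and write $y'=\mu+\sqrt2\,\xi'$. By (4.2),
$$|\hat\mu-\mu|_2^2+A\psi(\hat k)\le|\nu-\mu|_2^2+A\psi(k(\nu))+2\sqrt2\,\langle\xi',\hat\mu-\nu\rangle .$$
By Lemma 3.2, with probability at least $1-e^{-x}$ the last term is at most
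$$\tfrac14|\hat\mu-\nu|_2^2+C\big(h(\hat k)+h(k(\nu))+\omega+x\big),$$
where $C$ is absolute. Take $A=2C$. Since $h\le\psi$ and $|\hat\mu-\nu|_2^2\le2|\hat\mu-\mu|_2^2+2|\nu-\mu|_2^2$, on the same event
$$|\hat\mu-\mu|_2^2+\psi(\hat k)\lesssim R(\mu)+\omega+x .\tag{4.3}$$
This argument also applies to $K=\mathcal U$. In the present section $\omega=0$.

Since $N_0(\hat\mu)\lesssim D(\hat k)$, (4.1) gives
$$\mathbb E_\mu\hat r(\hat\mu,0)\lesssim\mathbb E_\mu\big[|\hat\mu-\mu|_2^2+\psi(\hat k)\big].$$
Integrating (4.3) bounds the right side by a multiple of $R(\mu)$. Next, apply (4.3) and (3.3), each with failure probability $\alpha^2/6$. This gives $\hat r(\hat\mu,0)\lesssim R(\mu)$ with probability at least $1-\alpha^2/3$. Lemma 2.2 transfers both bounds to $\hat C$. ∎

No term of $\psi$ can be removed.

**Theorem 4.3.** *There is an absolute constant $c>0$ such that, for every honest set $\hat C$ and every $1\le k\le n$, some $\mu\in K(k)$ satisfies*
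$$\mathbb P_\mu\big(\operatorname{diam}(\hat C)^2\ge c\,\psi(k)\big)\ge1/8 .$$

*Proof. Step 1: a bound at every point.* We first show that, for all $\mu\in K$,
$$\operatorname{diam}(\hat C)^2\gtrsim\sqrt{tN_1(\mu)}+t\quad\text{with }\mathbb P_\mu\text{-probability at least }1/8 .\tag{4.4}$$
Lemma 2.3, applied to the point mass at $\mu+\sqrt{t/(4n)}\,(1,\dots,1)$, gives the lower bound $t/4$. Let $M=\lfloor N_1(\mu)/6\rfloor$. If $M<8C_1t$, this already proves (4.4).

Otherwise take $g=\lceil\sqrt{8C_1M/t}\rceil\le M$ and $G=\lfloor M/g\rfloor$. Then $G\gtrsim\sqrt{tM}\gtrsim t$ and $C_1G/g\le t/8$. Lemma 3.3 with $\lambda=1$ and Lemma 2.3 give (4.4).

*Step 2: the testing term.* Let $q=\max(1,\lfloor k/3\rfloor)$ and $L=\lfloor n/q\rfloor\ge3$. Put $b_j=n-(q-j)L$ for $1\le j\le q$. Choose $\mu^0$ with $\Delta^r\mu^0$ equal to a large number $H>1$ at $b_1,\dots,b_{q-1}$ and to zero elsewhere. Then $\mu^0\in K(k)$.

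Every dyadic interval that contains some $b_j$ belongs to $\mathcal T_1(\mu^0)$. Those of length at most $L$ contain only one $b_j$. Hence $N_1(\mu^0)\ge q\log_2L\gtrsim D(k)$, and (4.4) gives the lower bound $\sqrt{tD(k)}+t$. For $k\le2$ this dominates $h(k)$, so we now assume $k\ge3$.

*Step 3: the estimation term.* We use perturbations at geometric scales, as in [12, 19]. Let $\varphi_\ell(x)=\mathbf 1\{-\ell<x\le0\}$ if $r=1$, and $\varphi_\ell(x)=(1-|x|/\ell)_+$ if $r=2$. For each $\ell\in\{1,32,32^2,\dots\}$ with $\ell\le L/2$, let $u_{j,\ell}$ be the restriction of $\varphi_\ell(\cdot-b_j)$ to $[1,n]$, normalized to have norm one.

Different indices $j$ give disjoint supports. Before normalization, these vectors are bounded by one, have at most $2\ell$ nonzero entries, and have squared norm at least $\ell/3$. By Cauchy–Schwarz, for $\ell<\ell'$,
$$\langle u_{j,\ell},u_{j,\ell'}\rangle\le\sqrt{6\ell/\ell'}\le1/2 .$$

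If there are at least $256$ scales, let $g$ be their number and list the $u_{j,\ell}$ as $w_{j,1},\dots,w_{j,g}$. Otherwise let $g=256$ and $w_{j,a}=(a/256)\,u_{j,1}$. In both cases the vectors $w_{j,1},\dots,w_{j,g}$ have norm at most one and mutual distances at least $1/256$. Also $\log g\gtrsim\log\log(16n/k)$.

Put $\lambda^2=(\log g)/16$ and
$$\theta_a=\mu^0+\lambda\sum_{j=1}^qw_{j,a_j},\qquad a\in[1,g]^q .$$
The sequence $\Delta^rw_{j,a}$ can be negative only at $b_j$ with $j<q$, and it is nonzero at no more than two other indices. So for $H$ large, $\theta_a\in K(3q)\subset K(k)$.

Draw $a$ uniformly. Let $P$ be the joint law of $(a,y)$ when $y\sim\mathbb P_{\theta_a}$, and let $Q$ be the joint law when $y\sim\mathbb P_{\mu^0}$ independently of $a$. Then $\mathrm{KL}(P\|Q)\le q\lambda^2/2$. Set $\delta^2=q\lambda^2/(2\cdot256^2)$ and $F=\{\theta_a\in\hat C,\ \operatorname{diam}\hat C<\delta\}$.

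If $|\theta_a-\theta_{a'}|_2<\delta$, then $a$ and $a'$ differ in fewer than $q/2$ coordinates. Hence $Q(F)\le2^qg^{-q/2}\le g^{-q/4}$. Inequality (2.1) gives
$$P(F)\le\frac18+\frac{4\log2}{q\log g}\le\frac58 .$$
By honesty, $\mathbb P_{\theta_a}(\operatorname{diam}\hat C\ge\delta)\ge1/8$ for some $a$. Since $\delta^2\gtrsim h(k)$, the larger of the bounds in Steps 2 and 3 proves the theorem. ∎

**Corollary 4.4.** *For nondecreasing sequences and for convex sequences,*
$$R^*(k)\asymp\psi(k)\qquad\text{for all }n\ge3,\ 1\le k\le n,\ 0<\alpha\le1/4 .$$
*The set of Theorem 4.2 is honest and adaptive.*

For fixed $\alpha$ there is a transition at $k\asymp\log n/(\log\log n)^2$. Above it, honest sets attain the minimax rate of estimation $h(k)$. Below it, the optimal squared diameter is of order $\sqrt{k\log n}$, which exceeds that rate.

## 5. Non-convexity: adaptive confidence sets for unimodal sequences

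Let $K=\mathcal U$ and define $\hat\mu$ by (4.2). Put $V_0=V(\mathcal T_0(\hat\mu))$. For $p\in[1,n]$, let $V_p$ be the orthogonal complement of $V_0$ in $V_0+V(\mathcal T(\{p\}))$. By (3.1), $\dim V_p\lesssim\log n$. Define
$$\hat r_{\mathcal U}=C_0\Big(U\big(V_0,\hat\mu,\log(6/\alpha)\big)+\max_{1\le p\le n}U\big(V_p,\hat\mu,\log(6/\alpha)\big)\Big).$$
Let $\hat C$ be the set that Lemma 2.2 produces from the ball with center $\hat\mu$ and squared radius $\hat r_{\mathcal U}$.

**Theorem 5.1.** *The set $\hat C$ is honest over $\mathcal U$. For all $\mu\in\mathcal U$,*
$$\mathbb E_\mu\operatorname{diam}(\hat C)^2\lesssim\min_{\nu\in\mathcal U}\big\{|\nu-\mu|_2^2+\psi(k(\nu))\big\}+\log n .$$
*Moreover $R^*(k)\asymp\psi(k)+\log n$ for $1\le k\le n$, so $\hat C$ is adaptive.*

*Proof.* Let $p$ be a mode of $\mu$. By Lemma 3.1(b),
$$|\mu-\hat\mu|_2^2\le C_0\big(|P_{V_0}(\mu-\hat\mu)|_2^2+|P_{V_p}(\mu-\hat\mu)|_2^2\big).$$
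Two applications of (3.2), conditionally on $y'$, give coverage $1-\alpha/3$ for the ball.

For the size, apply (3.3) to $V_0$. Apply it also to every $V_p$, with $x'+\log n$ in place of $x'$, and take a union bound. Integration gives
$$\mathbb E_\mu[\hat r_{\mathcal U}\mid y']\lesssim|\hat\mu-\mu|_2^2+\psi(\hat k)+\log n .$$
The upper bound follows from (4.3) and Lemma 2.2.

Since $K_1(k)\subset\mathcal U(k)$ and $K_1\subset\mathcal U$, Theorem 4.3 gives $R^*(k)\gtrsim\psi(k)$. This also covers the term $\log n$ when $n<576$.

For $n\ge576$, let $\pi$ be uniform on the unimodal vectors $-\lambda e_p$, where $e_1,\dots,e_n$ is the canonical basis and $\lambda^2=(\log n)/10$. Lemma B.1 gives $\mathrm{KL}(\mathbb P_0\|\mathbb P_\pi)\le3n^{-1/2}\le t/8$. Lemma 2.3 at $\nu=0$ yields $R^*(k)\gtrsim\log n$. ∎

## 6. Confidence sets at an arbitrary nondecreasing or convex sequence

We return to $K=K_r$. For $\mu\in K$, define
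$$T(\mu)=\min_{\lambda\ge0}\Big\{\lambda^2N_\lambda(\mu)+\sqrt{tN_\lambda(\mu)}\Big\}+t .$$
The minimum is attained because $\lambda\mapsto N_\lambda(\mu)$ is a right-continuous step function. The next two theorems identify $T$ as the cost of honesty.

**Theorem 6.1.** *For every $\Lambda\ge1$ there is $c_\Lambda>0$, depending only on $\Lambda$, with the following property. For each $\mu\in K$ there is $\nu\in K$ such that every honest set satisfies*
$$\big(\mathbb E_\nu\operatorname{diam}(\hat C)^2\big)^{1/2}\ge\Lambda|\nu-\mu|_2+c_\Lambda T(\mu)^{1/2}.$$

*Proof.* Write $T=T(\mu)$. Choose an integer $g$, depending only on $\Lambda$, such that
$$8^{-1/2}(c_0-g^{-1/2})-\Lambda g^{-1/2}\ge c_0/4 .$$
Let $c=1/(24C_1)$. If $T\le gt/c$, take $\nu=\mu$ and use (4.4).

Otherwise put $\lambda^2=t/T\le1/4$ and $u=\sqrt{tN_\lambda(\mu)}/T$. The definition of $T$ gives $1\le u^2+u+1/4$. Thus $u\ge1/2$, that is, $N_\lambda(\mu)\ge T^2/(4t)$.

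Let $G=\lfloor cT^2/(gt)\rfloor\ge1$. Then
$$Gg\le N_\lambda(\mu)/6,\qquad C_1G\lambda^4\le t/8,\qquad G\lambda^2\ge cT/(2g).$$
Take the prior of Lemma 3.3 and set $\nu=\bar\mu$. We have $|\nu-\mu|_2\le g^{-1/2}\lambda\sqrt G$, and the support of the prior is at distance at least $(c_0-g^{-1/2})\lambda\sqrt G$ from $\nu$. By Lemma 2.3 and the choice of $g$,
$$\big(\mathbb E_\nu\operatorname{diam}(\hat C)^2\big)^{1/2}-\Lambda|\nu-\mu|_2\ge\frac{c_0}4\lambda\sqrt G\ge\frac{c_0}4\sqrt{\frac{cT}{2g}} .\qquad∎$$

**Theorem 6.2.** *For every estimator $\tilde\mu=\tilde\mu(y')$ with values in $K$, there is an honest set such that, for all $\mu\in K$,*
$$\mathbb E_\mu\operatorname{diam}(\hat C)^2\lesssim\mathbb E_\mu|\tilde\mu-\mu|_2^2+T(\mu).$$

*Proof.* Let $\tilde\lambda$ be the smallest minimizer in the definition of $T(\tilde\mu)$. Theorem 4.1 and Lemma 2.2 give an honest set with
$$\mathbb E_\mu\operatorname{diam}(\hat C)^2\lesssim\mathbb E_\mu\big[|\tilde\mu-\mu|_2^2+T(\tilde\mu)\big].\tag{6.1}$$
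It remains to show that $T(u)\lesssim T(v)+|u-v|_2^2$ for all $u,v\in K$.

Apply (6.1) to the constant estimator $v$. For an absolute constant $\Lambda\ge1$, the resulting honest set satisfies, for all $\nu\in K$,
$$\big(\mathbb E_\nu\operatorname{diam}(\hat C)^2\big)^{1/2}\le\Lambda\big(|\nu-v|_2+T(v)^{1/2}\big).$$
Let $\nu$ be the point that Theorem 6.1 associates with $u$ and $\Lambda$. Comparing the two bounds and using the triangle inequality, we get
$$c_\Lambda T(u)^{1/2}\le\Lambda\big(|u-v|_2+T(v)^{1/2}\big).\qquad∎$$

Rates given by oracle inequalities, such as $R(\mu)^{1/2}$, are comparable to 1-Lipschitz functions of $\mu$. For such rates we obtain the following description.

**Corollary 6.3.** *Let $\rho:K\to(0,\infty)$ be 1-Lipschitz.*

*(a) Suppose that $T\lesssim\rho^2$ on $K$, and that some estimator based on $y'$ has risk $\lesssim\rho^2$ on $K$. Then some honest set has $\mathbb E_\mu\operatorname{diam}(\hat C)^2\lesssim\rho(\mu)^2$ on $K$.*

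*(b) Suppose that an honest set has $\mathbb E_\mu\operatorname{diam}(\hat C)^2\le\rho(\mu)^2$ on $K$. Then $T\lesssim\rho^2$ on $K$. Moreover, any point selected from $\hat C$ is within $2\rho(\mu)$ of $\mu$ with probability at least $1/2$.*

*Proof.* For (a), project the estimator onto $K$ and apply Theorem 6.2. For (b), Theorem 6.1 with $\Lambda=1$ gives
$$\rho(\mu)\ge\rho(\nu)-|\nu-\mu|_2\gtrsim T(\mu)^{1/2}.$$
The last claim follows from honesty and Markov's inequality. ∎

## 7. Adaptive confidence sets for arbitrary polyhedra

Let $K$ be any nonempty convex polyhedron, and let $\Pi_K$ be the projection onto $K$. Let $\hat d$ be the dimension of the face whose relative interior contains the least squares estimator $\Pi_K(y)$. Let $\mathcal C_\mu$ be the tangent cone of $K$ at $\mu$. Its statistical dimension [1] is $\delta(\mathcal C_\mu)=\mathbb E|\Pi_{\mathcal C_\mu}(\xi)|_2^2$.

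**Theorem 7.1.** *For every $\mu\in K$, with probability at least $1-\alpha$,*
$$|\Pi_K(y)-\mu|_2^2\le2\hat d+3\log(1/\alpha).$$
*Moreover $\mathbb E_\mu\hat d\le\delta(\mathcal C_\mu)$, and $\hat d\le4\delta(\mathcal C_\mu)+9x$ with probability at least $1-2e^{-x}$.*

*Proof.* The map $f(\xi)=\Pi_K(\mu+\xi)-\mu$ is 1-Lipschitz. Almost everywhere, its Jacobian is an orthogonal projector of rank $\hat d$ [20, Lemma 2].

For $|s|<1$, the map $\xi\mapsto\xi-sf(\xi)$ is therefore a bi-Lipschitz bijection of $\mathbb R^n$ with Jacobian determinant $(1-s)^{\hat d}$. Changing variables in the Gaussian integral gives
$$\mathbb E\Big[(1-s)^{\hat d}\exp\Big(s\langle\xi,f\rangle-\frac{s^2}2|f|_2^2\Big)\Big]=1 .\tag{7.1}$$
Put $Z=|\Pi_{\mathcal C_\mu}(\xi)|_2$. The projection inequality and the inclusion $f\in\mathcal C_\mu$ give $|f|_2^2\le\langle\xi,f\rangle\le Z|f|_2$. Hence
$$|f|_2^2\le\langle\xi,f\rangle\le Z^2 .$$

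Take $s=1/2$ in (7.1). By Markov's inequality, $\frac38|f|_2^2\le\hat d\log2+t$ with probability at least $1-\alpha$. This proves the first claim.

Stein's identity gives $\mathbb E_\mu\hat d=\mathbb E\langle\xi,f\rangle\le\mathbb EZ^2=\delta(\mathcal C_\mu)$.

Finally, $s=-1/2$ gives $\hat d\log(3/2)\le\frac58Z^2+x$ with probability at least $1-e^{-x}$. Gaussian concentration [8, Theorem 5.6] gives $Z^2\le2\delta(\mathcal C_\mu)+4x$ with the same probability. Combining the two proves the last claim. ∎

Identity (7.1) is a finite-dimensional case of the Gaussian change of variables formula of Ramer [17]. At the apex of a cone it is related to the Steiner formula of [16]. The bound on $\mathbb E_\mu\hat d$ is the argument used in [4] for convex sequences. A different approach to confidence sets based on the divergence of an estimator is given in [5].

Theorem 7.1 turns every bound on the statistical dimension of a tangent cone into a bound on an honest radius. This applies to multivariate isotonic regression [15] and to constrained trend filtering [14], the cases left open in [4].

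For $K=K_1$, $\hat d$ is the number of pieces of the least squares estimator. The theorem then replaces the squared radius of order $\hat d\log(en/\hat d)+\log(n/\alpha)$ in [4] by $2\hat d+3\log(1/\alpha)$.

## 8. Concluding remarks

For the three shape constraints, the optimal diameter is now determined up to absolute constants in $n$, $k$ and $\alpha$, and adaptation to $k$ costs nothing further. The constants have not been optimized. As in [4], the noise is Gaussian with known variance.

The pointwise results have two limitations. First, the estimator in Theorem 6.2 is run at noise variance $2$. Second, Theorem 6.1 places the lower bound at a point near $\mu$. By (4.4), it holds at $\mu$ itself when all nonzero values of $\Delta^r\mu$ exceed one, since then $N_1(\mu)=N_0(\mu)$. We do not claim this for every $\mu$.

For a general polyhedron, the radius in Theorem 7.1 need not be optimal, as Corollary 4.4 shows.

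## Appendix A. Proof of Lemma 3.2

Use the blocks of $\mathcal T_0(\nu)$ if $K=K_r$. If $K=\mathcal U$, use those of $\mathcal T_0(\nu)\cup\mathcal T(\{p\})$, where $p$ is a mode of $\theta$. Let $v=\theta-\nu$ and $k=\max(k(\theta),k(\nu))$. By (3.1), there are at most $CD(k)$ blocks, and we may assume $C\ge2$.

Let $\mathcal S$ be the set of blocks that contain a knot of $\theta$ or $\nu$, so that $|\mathcal S|\le2k-2$. The remaining indices form at most $2k-1$ intervals, and $v$ is affine on each. Let $Q_{\mathcal S}$ be the projector onto the sequences that vanish on the blocks of $\mathcal S$ and are affine on these intervals. Its rank is at most $4k$.

On any block $B$, the sequence $v$ is monotone or convex. Its total variation on $B$ is thus at most $4\max_B|v|$. Summation by parts gives
$$\Big|\sum_{i\in B}\xi_iv_i\Big|\le5|B|^{1/2}\max_B|v|\cdot Z_B,\qquad Z_B=|B|^{-1/2}\max_{j\in B}\Big|\sum_{i\in B,\,i\le j}\xi_i\Big| .$$
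Each $Z_B$ is a 1-Lipschitz function of $(\xi_i)_{i\in B}$, and $\mathbb EZ_B^2\le4$ by Doob's inequality. By Cauchy–Schwarz and Lemma 3.1 with $\lambda=0$,
$$|\langle\xi,v\rangle|\lesssim|v|_2\,W_{\mathcal S},\qquad W_{\mathcal S}^2=|Q_{\mathcal S}\xi|_2^2+\sum_{B\in\mathcal S}Z_B^2 .$$

The terms of $W_{\mathcal S}^2$ depend on disjoint sets of coordinates. So, for fixed $\mathcal S$, the function $W_{\mathcal S}$ is 1-Lipschitz, and $\mathbb EW_{\mathcal S}^2\le12k$. Gaussian concentration gives
$$\mathbb P\big(W_{\mathcal S}>\sqrt{12k}+\sqrt{2u}\big)\le e^{-u}.$$

For given $k$ and $p$, the number of possible sets $\mathcal S$ is at most
$$\Big(\frac{eCD(k)}{2k}\Big)^{2k}\le e^{C'h(k)} .$$
Take $u=x+k+C'h(k)+\omega$. A union bound over $\mathcal S$, over $k$ and, in the unimodal case, over $p$ completes the proof. ∎

## Appendix B. Proof of Lemma 3.3

**Lemma B.1.** *Let $Q=g^{-1}\sum_{j=1}^g\mathcal N(\lambda e_j,I_g)$ and $\bar e=g^{-1}\sum_je_j$. Then*
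$$\mathrm{KL}(\mathcal N(0,I_g)\|Q)\le3e^{5\lambda^2}/g .$$
*If $\lambda\le1$, then also $\mathrm{KL}(\mathcal N(\lambda\bar e,I_g)\|Q)\lesssim\lambda^4$.*

*Proof.* Let $u_j=\lambda e_j$ in the first case and $u_j=\lambda(e_j-\bar e)$ in the second, so that $|u_j|_2\le\lambda$. The divergence equals $-\mathbb E\log L$, where
$$L=g^{-1}\sum_jX_j,\qquad X_j=\exp\big(\langle\zeta,u_j\rangle-|u_j|_2^2/2\big),\qquad\zeta\sim\mathcal N(0,I_g).$$
We have $\mathbb EL=1$ and $-\log L\le(1-L)+(1-L)^2/L$. Jensen's inequality gives $\mathbb EL^{-2}\le e^{3\lambda^2}$. By Cauchy–Schwarz, the divergence is at most $e^{3\lambda^2/2}\big(\mathbb E(1-L)^4\big)^{1/2}$.

In the first case the $X_j$ are independent and identically distributed, so
$$\mathbb E(1-L)^4\le3g^{-2}\,\mathbb E(X_1-1)^4\le6g^{-2}e^{6\lambda^2}.$$
In the second case $\sum_ju_j=0$, so $L-1$ is the average of the variables $X_j-1-\langle\zeta,u_j\rangle$. By Taylor's formula, each has $L^4$ norm $\lesssim\lambda^2$. ∎

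**Lemma B.2.** *Let $\mu\in K_r$ and $\lambda>0$. There is an $n\times M$ matrix $\Phi$ with nonnegative entries and $M\ge N_\lambda(\mu)/6$ such that:*

1. *each column has norm at least $c_0\lambda$, where $c_0>0$ is absolute;*
2. *the operator norm of $\Phi$ is at most $\lambda$;*
3. *$\mu+\Phi a\in K_r$ for all $a\in[0,1]^M$.*

*Proof.* Exactly $S+1$ heavy intervals contain $1$, and $S$ others contain $n$. So at least a third of the heavy intervals do not contain $1$. These form a binary forest, in which at least half of the nodes have at most one heavy child. Let $\mathcal F$ be the family of such nodes. Then $|\mathcal F|\ge N_\lambda(\mu)/6$.

For $I\in\mathcal F$, let $E_I=I$ if $|I|=1$, and otherwise let $E_I$ be a child of $I$ that is not heavy. A dyadic interval that is not heavy contains no heavy one. Hence the sets $E_I$ are disjoint, and $|E_I|\ge|I|/2$.

Let $I=(a,a+\ell]\in\mathcal F$. Then $(a-\ell,a]\subset[1,n]$. For $j\in I$, define $\varphi_{I,j}$ to be zero outside $3I$, and for $i\in3I$ set
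$$\varphi_{I,j}(i)=\begin{cases}\mathbf 1\{i\le j\},&r=1,\\[4pt]\dfrac{(\min(i,j)-a+\ell)\,(a+2\ell+1-\max(i,j))}{\ell(3\ell+1)},&r=2.\end{cases}$$
In both cases $0\le\varphi_{I,j}\le1$, and $\varphi_{I,j}(a-\ell+i)\ge i/(3\ell)$ for $1\le i\le\ell$. Also $\Delta^r\varphi_{I,j}\ge0$ except at $j$, where it equals $-\ell^{1-r}$.

Define a probability $p_I$ on $I$. If $n\in I$, it is the point mass at $n$. Otherwise $p_I(j)=\Delta^r\mu(j)/m_\mu(I)$. The column of $\Phi$ indexed by $I$ is the restriction to $[1,n]$ of
$$v_I=\kappa\lambda\ell^{-1/2}\sum_{j\in I}p_I(j)\,\varphi_{I,j},$$
where $\kappa\le1/4$ is a small absolute constant.

The lower bound on $\varphi_{I,j}$ gives property 1, with $c_0=\kappa/\sqrt{27}$.

For property 2, let $f\in\mathbb R^n$. Then
$$\sum_{I\in\mathcal F}\langle f,v_I\rangle^2\le\kappa^2\lambda^2\sum_{I\in\mathcal F}\frac1{|I|}\Big(\sum_{i\in3I}|f_i|\Big)^2\le18\kappa^2\lambda^2\sum_{I\in\mathcal F}\sum_{i\in E_I}\mathcal Mf(i)^2 .$$
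Since the $E_I$ are disjoint, this is at most $\lambda^2|f|_2^2$ when $\kappa$ is small enough.

For property 3, fix a constraint index $j<n$. Columns with $n\in I$ have $\Delta^rv_I(j)\ge0$, so
$$\Delta^r(\Phi a)(j)\ge-\kappa\,\Delta^r\mu(j)\sum_{I\in\mathcal F:\ j\in I,\ n\notin I}\frac{\lambda}{|I|^{r-1/2}m_\mu(I)} .$$
The intervals in this sum are nested and heavy. The term of the smallest one is below one, and each later term is at most $2^{-1/2}$ times the previous one. The sum is therefore below $4$, and $\Delta^r(\mu+\Phi a)(j)\ge0$. ∎

*Proof of Lemma 3.3.* Keep $Gg$ columns of $\Phi$ and divide them into $G$ groups of size $g$. Choose one column uniformly and independently in each group, and let $a\in\{0,1\}^{Gg}$ indicate the choices. Let $\pi$ be the law of $\mu+\Phi a$.

The columns have nonnegative inner products, so $|\Phi a|_2^2\ge c_0^2\lambda^2G$. Also
$$|\bar\mu-\mu|_2^2\le\lambda^2|\mathbb Ea|_2^2=\lambda^2G/g .$$

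Let $w\sim\mathcal N(\lambda b,I_{Gg})$ for some $b\in\mathbb R^{Gg}$, and let $\zeta\sim\mathcal N(0,I_n)$ be independent of $w$. Then
$$\mu+\lambda^{-1}\Phi w+(I_n-\lambda^{-2}\Phi\Phi^\top)^{1/2}\zeta\sim\mathbb P_{\mu+\Phi b}.$$
This transformation does not depend on $b$. By data processing, the two divergences in Lemma 3.3 are bounded by the corresponding divergences for $w$. These are $G$ times the divergences in Lemma B.1. ∎
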